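# The Basin of Attraction of Swift–Hohenberg Rolls up to the Eckhaus Boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the size of the basin of attraction of the periodic stationary states of the Swift–Hohenberg equation as their wave number $\omega$ approaches an end point $\omega_\pm$ of the Eckhaus band. In $L^p\cap L^\infty$ its radius is bounded above and below by multiples of $|\omega-\omega_\pm|^{(1-1/p)/2}$. For $p=1$ this gives non-linear stability uniformly on the closed band. At the end points, small integrable perturbations decay like $t^{-1/4}$ and approach a non-linear self-similar profile. For every $p>1$ the same end point states are non-linearly unstable, although their linearized evolution is bounded.

## 1. Introduction

We ask how large a perturbation a periodic stationary solution (a *roll*) of the Swift–Hohenberg equation can absorb. We measure $x$ in units in which the roll has period $2\pi$. If $\omega$ is its wave number in the usual units, the equation reads

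$$\partial_tu=F(u)\equiv\bigl(\epsilon^2-(1+\omega^2\partial_x^2)^2\bigr)u-u^3,\qquad x\in\mathbb R. \tag{1.1}$$

Throughout, $\epsilon>0$ is small and fixed. For $\omega^2=1+\epsilon\kappa$ with $|\kappa|\le3/4$ there is an even roll $U=U_\omega=\epsilon\sqrt{4(1-\kappa^2)/3}\,\cos x+\mathcal O(\epsilon^2)$. We write $u=U+v$ and $v_0=v(0)$.

Schneider [Sch] proved that rolls in the interior of the Eckhaus band are stable under small localized perturbations. Eckmann, Wayne and Wittwer [EWW] gave a geometric proof for $\omega=1$, in which invariant manifolds describe the diffusive asymptotics. Later work, mostly on reaction-diffusion and Ginzburg–Landau equations, admitted perturbations in $L^1\cap L^\infty$ [SW], phase offsets [SSSU, JNRZ], and merely bounded perturbations [HRS, R, AR]. All these results require a positive phase diffusion constant.

That constant vanishes at the ends of the band. The work closest to ours is by Guillod, Schneider, Wittwer and Zimmermann [GSWZ]. For the *Ginzburg–Landau* equation at the Eckhaus boundary they proved $t^{-1/4}$ decay of perturbations whose Fourier transform is small in $L^1\cap L^\infty$. They also identified the marginal non-linear term and its self-similar profile, and they expected the result to extend to general pattern-forming systems. A short-wave stability boundary of the planar complex Ginzburg–Landau equation is treated in [B]. We know of no earlier result for (1.1) at the boundary. For neither equation do we know of a result that identifies the admissible localization there or the rate at which the basin shrinks.

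We begin with the *linear* problem. The linearization $L=\epsilon^2-(1+\omega^2\partial_x^2)^2-3U^2$ decomposes into the self-adjoint Bloch operators $L_\ell=e^{-i\ell x}Le^{i\ell x}$, $|\ell|\le\frac12$, on $2\pi$-periodic functions. The following is essentially classical [E, CE, M]. Appendix A proves it in the form we need.

**Theorem 1.1.** *There are an interval $I=[\omega_-,\omega_+]$, with $\omega_\pm^2=1\pm\epsilon/\sqrt3+\mathcal O(\epsilon^2)$, and constants $\ell_0\in(0,\frac18)$ and $c>0$ such that the following holds for $\omega\in I$. For $|\ell|\ge\ell_0$ one has $L_\ell\le-c$. For $|\ell|\le3\ell_0$ the spectrum of $L_\ell$ lies in $(-\infty,-c]$, except for a simple isolated eigenvalue*

$$\lambda(\ell)=-D\ell^2-\nu\ell^4+\mathcal O(\ell^6),\qquad \lambda(\ell)\le-c\,(D\ell^2+\ell^4).$$

*The function $D=D(\omega)$ is positive inside $I$ and has simple zeros at $\omega_\pm$, where $\nu>0$.*

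The non-linear results are suggested by the formal equation for the phase of $u\approx U(x+\phi)$,

$$\partial_t\phi=D\,\partial_x^2\phi-\nu\,\partial_x^4\phi+\beta\,\partial_x(\partial_x\phi)^2. \tag{1.2}$$

The scaling $\phi\mapsto h\phi(hx,h^4t)$ replaces $D$ by $h^2D$ and multiplies the $L^p$ norm by $h^{1-1/p}$. Moreover, (1.2) is a gradient flow whose energy is unbounded below. One therefore expects a threshold of size $D^{(1-1/p)/2}$. That the Eckhaus instability is subcritical has long been known [KZ], and blow-up for equations related to (1.2) is studied in [BB]. But blow-up of (1.2) proves nothing about (1.1), since the approximation is controlled only on its own length scale. We shall work with (1.1) directly.

**Notation.** We set

$$\|v\|_{(p)}=\|v\|_p+\|v\|_\infty,\qquad \alpha=\tfrac12\bigl(1-\tfrac1p\bigr),\qquad \rho(t)=1+t^{1/4}+(Dt)^{1/2},$$

with the convention $D^0=1$ also for $D=0$. The distance of $u$ from the slowly modulated copies of $U$ is

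$$d(u)=\inf_\theta\bigl(\|\theta'\|_\infty+\|u-U(\cdot+\theta)\|_\infty\bigr)\le\|u-U\|_\infty,$$

where $\theta$ ranges over all Lipschitz functions. The relative energy is

$$\mathcal E(v)=-\tfrac12(Lv,v)+\int\bigl(Uv^3+\tfrac14v^4\bigr)dx.$$

We write $\langle\cdot\rangle$ for the mean over a period, and $N=\langle U'^2\rangle$. Constants $c,C$ may depend on $\epsilon$ and $p$, but never on $\omega\in I$, on $t$, or on the data.

**Stability Theorem 1.2.** *Let $1\le p\le\infty$ and $\omega\in I$. If $\delta=\|v_0\|_{(p)}\le cD^\alpha$, then the solution is global and*

$$\|v(t)\|_p\le C\delta,\qquad\|v(t)\|_\infty\le C\delta\,\rho(t)^{-1/p},\qquad d(u(t))\le C\delta\,\rho(t)^{-1-1/p}.$$

*If $p=1$ and $\omega=\omega_\pm$, there is a number $M=N^{-1}\int U'v_0\,dx+\mathcal O(\delta^2)$ such that, uniformly in $x$,*

$$v(x,t)=t^{-1/4}\,\Phi_M(x/t^{1/4})\,U'(x)+o(t^{-1/4}). \tag{1.3}$$

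*Here $t^{-1/4}\Phi_M(x/t^{1/4})$ is the small self-similar solution of (1.2) with $D=0$, $\beta=\frac12\omega D'(\omega)\neq0$ and $\int\Phi_M=M$.*

**Instability Theorem 1.3.** *There are $\delta_0,\delta_1,h_0>0$ such that the following holds for $\omega\in I$.*

*(i) Let $v_0\in L^1\cap H^2$ satisfy $\|v_0\|_\infty\le\delta_1$ and $\mathcal E(v_0)<0$. Then $d(u(t))\ge\delta_0$ at some time $t\le1+C\|v_0\|_2^2/|\mathcal E(v_0)|$, and $v(t)$ does not tend to $0$ in $L^\infty$.*

*(ii) If $0<h\le h_0$ and $D\le h^2$, there is such a $v_0$ with $\mathcal E(v_0)\le-h^5$ and $\|v_0\|_{W^{m,r}}\le C_mh^{1-1/r}$ for all $m$ and all $1\le r\le\infty$.*

For $p<\infty$, let $R_p(\omega)$ be the radius of the largest open $\|\cdot\|_{(p)}$-ball of data for which $\|v(t)\|_\infty\to0$. For $p=\infty$ translates of $U$ exclude such decay, and we require instead that $d(u(t))<\delta_0$ for all $t$. We apply Theorem 1.3 with $h=\sqrt D$, or with $h\to0$ if $D=0$. Together with Theorem 1.2 this gives our main conclusion.

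**Corollary 1.4.** *For $1\le p\le\infty$ and $\omega\in I$ near $\omega_\pm$,*

$$c\,|\omega-\omega_\pm|^{(1-1/p)/2}\le R_p(\omega)\le C\,|\omega-\omega_\pm|^{(1-1/p)/2}.$$

*In particular, the rolls with $\omega=\omega_\pm$ are stable in $L^1\cap L^\infty$ and unstable in $L^p\cap L^\infty$ for every $p>1$.*

**Remark.** At $\omega_\pm$ the unstable data can be arbitrarily small in every $H^m$. The instability is non-linear, because $e^{tL}$ is bounded on every $L^p$ (see Appendix B). It is also not a drift of the phase, which $d$ does not see.

**Remark.** We do not construct invariant manifolds at $\omega_\pm$, and we do not track the dependence on $\epsilon$. Nor do we follow the unstable solutions after they escape, when one expects phase slips as in [EGW].

Section 2 introduces the coordinates used in both proofs. Theorem 1.2 is proved in Sections 3 and 4, and Theorem 1.3 in Sections 5 and 6.

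## 2. Formulating the problem in terms of phase variables

We use without comment the local theory of the semilinear equation (1.1), see [H]. Solutions exist as long as they stay bounded. If $v_0\in L^r\cap L^\infty$, then $v$ is a smooth function of $t>0$ with values in every $W^{m,r}\cap W^{m,\infty}$. For small $\|v_0\|_\infty$ one has $\|v(t)\|_r\le C\|v_0\|_r$ on $[0,1]$ and $\|v(1)\|_{W^{m,r}}\le C_m\|v_0\|_r$. A bound on $\|u\|_\infty$ over $[t-1,t]$ bounds every derivative of $u(t)$.

### 2.1. Mode filters

Let $P_\ell$ be the spectral projection for $\lambda(\ell)$. Let $\varphi_\ell$ be the positive multiple of $P_\ell U'$ with $\langle|\varphi_\ell|^2\rangle=N$. Then $\varphi_{-\ell}=\bar\varphi_\ell$ and

$$\varphi_\ell=U'+i\ell\,U_1+(i\ell)^2U_2+\mathcal O(\ell^3),\qquad U_1=\omega\,\partial_\omega U .$$

Indeed, the first order of the eigenvalue equation is the derivative of $F(U_\omega)=0$ with respect to $\log\omega$, and both candidates for $U_1$ are orthogonal to $U'$.

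Let $\hat f(\ell)=\frac1{2\pi}\int e^{-i\ell x}f\,dx$. We call $g$ *band-limited* if $\hat g$ is supported in $[-2\ell_0,2\ell_0]$. For such $g$, all norms $\|g\|_{W^{m,r'}}$ with $r'\ge r$ are bounded by multiples of $\|g\|_r$.

Fix a smooth even cutoff $0\le\chi\le1$, equal to $1$ on $[-\ell_0,\ell_0]$ and supported in $[-2\ell_0,2\ell_0]$. As in [Sch] we introduce mode filters. For band-limited $g$, set

$$\widehat{\Pi f}(\ell)=\frac{\chi(\ell)}{N}\,\widehat{\bar\varphi_\ell f}(\ell),\qquad Sg(x)=\int e^{i\ell x}\varphi_\ell(x)\,\hat g(\ell)\,d\ell,\qquad Q=1-S\Pi .$$

The symbols are smooth, so $\Pi$ and $S$ have smooth kernels that decay rapidly off the diagonal. They therefore map $L^r$ boundedly into every $W^{m,r}$. The operator $Q$ acts on the Bloch fiber $\ell$ as $1-\chi(\ell)P_\ell$ and commutes with $L$. With $\Lambda=\lambda(-i\partial)$ we have

$$\Pi L=\Lambda\Pi,\qquad\Pi U'=1,\qquad Sg=gU'+g'U_1+g''U_2+S_3g''', \tag{2.1}$$

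where $S_3$ has the same mapping properties as $S$.

The equation in phase variables will be quasilinear. We therefore use the Besov norms

$$|f|_r=\|f\|_r+\sup_{a\neq0}|a|^{-1/2}\|f(\cdot+a)-f\|_r,\qquad|f|_{4,r}=\sum_{j\le4}|\partial^jf|_r,$$

in which no derivatives are lost. They satisfy $|fg|_r\le C|f|_\infty|g|_r$. The next result is proved in Appendix B.

**Proposition 2.1.** *There is $\sigma>0$ such that, for $1\le p\le r\le\infty$, $0\le j\le4$ and band-limited $g$,*

$$\|\partial^je^{t\Lambda}g\|_r\le C\rho(t)^{-j-1/p+1/r}\|g\|_p, \tag{2.2}$$

$$|e^{tL}Qf|_{4,r}\le Ce^{-\sigma t}|f|_{4,r},\qquad\Bigl|\int_0^te^{(t-s)L}Qf(s)\,ds\Bigr|_{4,r}\le C\sup_{s\le t}e^{-\sigma(t-s)}|f(s)|_r. \tag{2.3}$$

### 2.2. The change of variables

We let the phase act on the independent variable, an idea taken from [DSSS, JNRZ]. Put $\mathcal U(y,q)=U_{\omega/(1-q)}(y)$. Then $\mathcal U(\cdot,0)=U$ and $\mathcal U_q(\cdot,0)=U_1$. For constant $q$, the function $x\mapsto\mathcal U(x/(1-q),q)$ is a stationary solution of (1.1).

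Given a smooth bounded function $\zeta$, define

$$\gamma=\Pi\zeta,\qquad q=\gamma',\qquad z=\zeta-\gamma U'-qU_1,\qquad X(y)=y-\gamma(y).$$

We call $\zeta$ *admissible* if $\|q\|_\infty+\|z\|_{W^{2,\infty}}<\eta_0$, where $\eta_0$ is a small constant. The phase $\gamma$ itself need not be small. For admissible $\zeta$ we define $u=\mathcal T(\zeta)$ by

$$u(X(y))=\mathcal U(y,q(y))+z(y). \tag{2.4}$$

By (2.1),

$$z=q'U_2+S_3q''+Q\zeta. \tag{2.5}$$

For $v=u-U$ we have $v\circ X-\zeta=[\mathcal U(y,q)-U-qU_1]-[U(y-\gamma)-U+\gamma U']$. Hence, if $\|\gamma\|_\infty\le1$,

$$\|v\circ X-\zeta\|_{W^{m,r}}\le C_m\|\gamma\|_\infty\|\gamma\|_r. \tag{2.6}$$

Differentiating (2.4) along any curve $u=\mathcal T(\zeta)$ gives

$$\dot u\circ X=(1+\mathcal B\Pi)\dot\zeta,\qquad\mathcal Bg=(u'\circ X-U')\,g+(\mathcal U_q-U_1)\,g'. \tag{2.7}$$

The coefficients of $\mathcal B$ are smooth functions of $(y,q,q',z')$ which vanish when $q=q'=z'=0$. Thus $\mathcal B\Pi$ has norm at most $C\eta_0$ on every $L^r$.

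**Lemma 2.2.** *Let $v_0\in L^p\cap L^\infty$ with $\|v_0\|_\infty$ small. Then $u(1)=\mathcal T(\zeta(1))$, with $\|\zeta(1)\|_{W^{m,r}}\le C_m\|v_0\|_r$ for $r\ge p$. This representation extends to a $\mathcal C^1$ curve $\zeta(t)$ in every $W^{m,p}$, as long as $u$ exists and $\zeta$ stays admissible.*

**Proof.** Given $u$, we must find a band-limited $\gamma\in L^p$ with

$$\gamma=\Pi\bigl(u\circ X-\mathcal U(y,\gamma')+\gamma U'+\gamma'U_1\bigr).$$

The bracket is then $\zeta$. The right-hand side equals $\Pi v$ at $\gamma=0$, and its derivative with respect to $\gamma$ is $-\Pi\mathcal B$. At $t=1$ this derivative is small on a small $L^\infty$ ball. The contraction principle then gives $\gamma$ with $\|\gamma\|_r\le C\|v(1)\|_r$, and (2.6) bounds $\zeta$.

The derivative is also small at every admissible point, so the implicit function theorem continues the solution locally in time. By (2.7), $\partial_t\gamma$ is bounded in $L^p$ on compact time intervals. Hence $\gamma$ has a limit at the end of such an interval, and the continuation can stop only if admissibility fails. ∎

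### 2.3. The evolution equation

Let $w=(q',\dots,q^{(4)},z,\dots,z^{(4)})$. Since $\partial_x=(1-q)^{-1}\partial_y$, we can write $F(u)\circ X=\mathcal F(y,q,w)$, with $\mathcal F$ smooth and periodic in $y$. Constant $q$ and $z=0$ give a roll, so

$$\mathcal F(y,q,0)=0 .$$

By (2.6), the derivative of $\mathcal T$ at $0$ is the identity. The part of $\mathcal F$ linear in $(q,w)$ is therefore $L\zeta$. Taylor's formula gives

$$\mathcal F=L\zeta+q\,a(y)\cdot w+\mathcal F_3,$$

where $\mathcal F_3$ is a sum of terms $q^2w_i$ and $w_iw_j$ multiplied by smooth functions of $(y,q,w)$. By (2.5), $w=q'w^0(y)+w^1$, where

$$w^0=(1,0,0,0,U_2,\dots,U_2^{(4)}),\qquad|w^1|_r\le C\bigl(\|q''\|_r+|Q\zeta|_{4,r}\bigr).$$

Set $G=a\cdot w^0$. By (2.7), Eq. (1.1) becomes

$$\partial_t\zeta=L\zeta+qq'G+\mathcal R,\qquad\mathcal R=q\,a\cdot w^1+\mathcal F_3-\mathcal B\,\partial_t\gamma. \tag{2.8}$$

The function $G$ is periodic, and the Fourier transform of $q^2$ is supported in $(-\frac12,\frac12)$. Applying $\Pi$ therefore gives

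$$\partial_t\gamma=\Lambda\gamma+b(-i\partial)\,\partial(q^2)+\Pi\mathcal R,\qquad b(\ell)=\frac{\chi(\ell)}{2N}\langle\bar\varphi_\ell G\rangle. \tag{2.9}$$

Appendix C shows that $b(0)=\frac12\omega D'(\omega)=\beta$ at $\omega=\omega_\pm$.

## 3. The decay estimates

We now prove the first part of Theorem 1.2. If $p>1$ we may assume $D>0$, since otherwise $v_0=0$. We start from Lemma 2.2 and relabel $t=1$ as $t=0$.

Splitting the integrals at $s=D^{-2}$ gives

$$\int_0^t\rho^{-3}ds\le C\min\bigl(\rho(t),D^{-1/2}\bigr)\le C\rho(t)^{1/p}D^{-\alpha}, \tag{3.1}$$

$$\int_0^\infty\rho^{-3-1/p}ds\le CD^{-\alpha}\qquad(p>1). \tag{3.2}$$

We also use $\rho(t)\le C\rho(t/2)$ and $\rho(t)\le C(1+t-s)^{1/2}\rho(s)$ for $s\le t$.

For $r\in\{p,\infty\}$ put $n_r=1/p-1/r$, and let

$$\mu(T)=\sup_{t\le T}\sum_{r\in\{p,\infty\}}\rho^{n_r}\Bigl(\sum_{j=0}^3\rho^j\|\partial^j\gamma\|_r+\rho^3|Q\zeta|_{4,r}\Bigr).$$

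This function is continuous, and $\mu(0)\le C\delta$. While $\mu$ is small, $\zeta$ is admissible and $u$ is bounded, so both continue to exist.

**Proposition 3.1.** *While $\mu=\mu(T)$ is small, $\mu\le C\delta+CD^{-\alpha}\mu^2$.*

**Proof.** We first bound the non-linear terms. By the definition of $\mu$,

$$|q|_r\le C\mu\rho^{-1-n_r},\qquad|w|_r\le C\mu\rho^{-2-n_r},\qquad|w^1|_r\le C\mu\rho^{-3-n_r}.$$

Since $n_\infty=1/p$, it follows that

$$|q\,a\cdot w^1+\mathcal F_3|_r\le C\mu^2\rho^{-4-1/p-n_r},\qquad|\mathcal B\,\partial_t\gamma|_r\le C\mu\rho^{-1-1/p}\|\partial_t\gamma\|_r .$$

Also $\|\Lambda\gamma\|_r\le C(D\|\gamma''\|_r+\|\gamma'''\|_r)$. We insert these bounds in (2.9) and absorb the term $C\mu\|\partial_t\gamma\|_r$. This gives $\|\partial_t\gamma\|_r\le C\mu(D\rho^{-2}+\rho^{-3})\rho^{-n_r}$. Therefore, with $\mathcal N=qq'G+\mathcal R$,

$$|\mathcal R|_r\le C\mu^2(\rho^{-4}+D\rho^{-3})\rho^{-1/p-n_r},\qquad|\mathcal N|_r\le C\mu^2\rho^{-3-1/p-n_r}. \tag{3.3}$$

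For the damped part, (2.3), (2.8) and (3.3) give $|Q\zeta|_{4,r}\le C(\delta+\mu^2)\rho^{-3-n_r}$.

For the phase we use

$$\gamma(t)=e^{t\Lambda}\gamma(0)+\int_0^te^{(t-s)\Lambda}\,\Pi\mathcal N(s)\,ds,$$

and we estimate $\partial^j\gamma$ in $L^r$ for $j\le3$. By (2.2), the first term contributes at most $C\delta\rho(t)^{-j-n_r}$.

On $[t/2,t]$ we use the $L^r\to L^r$ case of (2.2), the inequality $\rho(t-s)^{-j}\le\rho(t)^{3-j}\rho(t-s)^{-3}$, and (3.1). The contribution is at most

$$C\mu^2\rho(t)^{-3-1/p-n_r}\,\rho(t)^{3-j}\,\rho(t)^{1/p}D^{-\alpha}=C\mu^2D^{-\alpha}\rho(t)^{-j-n_r}.$$

On $[0,t/2]$ we use the $L^p\to L^r$ case of (2.2). If $p>1$, then (3.2) and (3.3) give the same bound.

If $p=1$, we treat the two non-linear terms of (2.9) separately. By (3.3) and (3.1),

$$\int_0^t\|\mathcal R\|_1\,ds\le C\mu^2\int_0^t(\rho^{-5}+D\rho^{-4})\,ds\le C\mu^2 .$$

In the marginal term we move the derivative onto the semigroup. Since $\|q^2\|_1\le\mu^2\rho^{-3}$, its contribution is at most

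$$C\mu^2\rho(t)^{-j-1-n_r}\int_0^t\rho^{-3}ds\le C\mu^2\rho(t)^{-j-n_r}.$$

Adding these bounds and recalling that $D$ is bounded proves the proposition. ∎

If $\delta\le cD^\alpha$ with $c$ small, continuity now yields $\mu\le C\delta$ for all time. The bounds on $v$ follow from (2.6) and $\zeta=S\gamma+Q\zeta$. The choice $\theta=X^{-1}-\mathrm{id}$ shows that $d(u)\le C(\|q\|_\infty+\|z\|_\infty)$, which gives the bound on $d$.

## 4. The asymptotic profile at the Eckhaus boundary

Let $p=1$ and $D=0$, and let $\Gamma_t$ be the kernel of $e^{-\nu t\partial^4}$. The solution of (1.2) issuing from a point mass $M$ is defined by

$$\phi(t)=M\Gamma_t+\beta\int_0^t\Gamma_{t-s}'*(\phi_x(s))^2\,ds. \tag{4.1}$$

We have $\|\Gamma_t'\|_2=Ct^{-3/8}$ and $\|\Gamma_t''\|_2=Ct^{-5/8}$, and $\int_0^1(1-s)^{-5/8}s^{-3/4}ds$ is finite. For small $M$, the derivative of (4.1) is therefore a contraction on a ball of radius $C|M|$ in the norm $\sup_tt^{3/8}\|\phi_x(t)\|_2$.

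The equation and the norm are both scale invariant. By uniqueness, $\phi=t^{-1/4}\Phi_M(x/t^{1/4})$. Eq. (4.1) shows that $\Phi_M\in L^1$, $\Phi_M'\in L^2$ and $\int\Phi_M=M$.

Section 3 gives $\|q\|_2\le C\delta t^{-3/8}$ and $\|\mathcal R\|_1\le C\delta^2(1+t)^{-5/4}$. We define

$$M=\int\gamma(0)\,dy+\int_0^\infty\!\!\int\Pi\mathcal R\,dy\,ds .$$

Note that $\int\Pi f=N^{-1}\int U'f$ and $\|\zeta(0)-v(0)\|_1\le C\delta^2$. Since $LU'=0$, the integral $\int U'v$ changes by $\mathcal O(\delta^2)$ during the initial unit of time. So $M$ has the value stated in Theorem 1.2.

**Lemma 4.1.** *One has $\gamma(t)=M\Gamma_t+\beta\int_0^t\Gamma'_{t-s}*q^2\,ds+g(t)$, where $\|\hat g\|_1=o(t^{-1/4})$ and $\|\ell\hat g\|_2=o(t^{-3/8})$.*

**Proof.** Take the Fourier transform of the Duhamel formula for (2.9). Consider first the initial term together with the part $s\le t/2$ of the integral of $\Pi\mathcal R$. At $\ell=\xi t^{-1/4}$ their sum is bounded by $Ce^{-c\xi^4}$, and it converges pointwise to $(M/2\pi)e^{-\nu\xi^4}$. By dominated convergence, it differs from $M\hat\Gamma_t$ by an error of the stated size.

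The part $s\ge t/2$ is bounded by $Ct^{-5/4}\int_0^te^{-cs\ell^4}ds$. It contributes $\mathcal O(t^{-1/2})$ to the first norm and $\mathcal O(t^{-5/8})$ to the second.

Finally, $|b(\ell)e^{s\lambda(\ell)}-\beta e^{-\nu s\ell^4}|\le C|\ell|e^{-cs\ell^4}$ for all $\ell$. The resulting errors in the marginal term are at most

$$C\int_0^t(t-s)^{-3/4}s^{-3/4}ds=\mathcal O(t^{-1/2})\quad\text{and}\quad C\int_0^t(t-s)^{-7/8}s^{-3/4}ds=\mathcal O(t^{-5/8}).$$

This proves the lemma. ∎

The function $m(t)=t^{3/8}\|q-\phi_x\|_2$ is bounded. Subtracting (4.1) from the formula of Lemma 4.1 gives

$$m(t)\le o(1)+C\delta\int_0^1(1-s)^{-5/8}s^{-3/4}m(ts)\,ds .$$

Hence $\limsup m\le C\delta\limsup m$, and so $m(t)\to0$. Using $\|\Gamma_t'\|_\infty=Ct^{-1/2}$ in the same way, we get

$$t^{1/4}\|\gamma-\phi\|_\infty\le o(1)+C\int_0^1(1-s)^{-1/2}s^{-3/4}m(ts)\,ds\longrightarrow0 .$$

By (2.6) and the bounds of Section 3, $\|v-\gamma U'\|_\infty=\mathcal O(t^{-1/2})$. The unit shift of time does not matter, because $\Phi_M$ is continuous and vanishes at infinity. This proves (1.3) and completes the proof of Theorem 1.2.

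## 5. Casting the instability into an energy inequality

We follow the idea of Levine's concavity method [L], which derives blow-up from the super-quadratic growth of a negative energy along rays. The quartic term of $\mathcal E$ has the wrong sign for this on the rays $s\mapsto sv$. We show that the needed inequality does hold on the rays $s\mapsto s\zeta$, for all admissible $\zeta$.

In this section $\zeta$ lies in every $W^{m,1}$, and $w$ denotes the shorter vector $(q',q'',z,z',z'')$. Let

$$\mathfrak e(u)=\tfrac12(u+\omega^2u'')^2-\tfrac12\epsilon^2u^2+\tfrac14u^4,\qquad E(\omega)=\langle\mathfrak e(U_\omega)\rangle .$$

Since $F(U)=0$, we have $\mathcal E(v)=\int(\mathfrak e(u)-\mathfrak e(U))\,dx$. Substitute $x=X(y)$ in the integral of $\mathfrak e(u)$ over a large interval. The end points cause no error in the limit, because $\gamma\to0$ at infinity. Hence

$$\mathcal E=\int\mathcal H(y,q,w)\,dy,\qquad\mathcal H=(1-q)\,\mathfrak e(u)\circ X-\mathfrak e(U).$$

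The density $\mathcal H$ is smooth and periodic in $y$, and it vanishes at $(q,w)=0$. Moreover

$$\langle\mathcal H(\cdot,q,0)\rangle=W(q)-W(0),\qquad W(q)=(1-q)\,E\bigl(\omega/(1-q)\bigr).$$

Appendix A shows that

$$W^{(4)}(0)\le-c\quad\text{on }I,\qquad W'''(0)\neq0\quad\text{at }\omega_\pm. \tag{5.1}$$

Let $\mathcal H_n$ be the Taylor term of degree $n$ in $(q,w)$. By (2.6), $\mathcal T(s\zeta)-U=s\zeta+\mathcal O(s^2)$ in $H^2$. Comparing powers of $s$ in $\mathcal E$ gives

$$\int\mathcal H_1\,dy=0,\qquad\int\mathcal H_2\,dy=-\tfrac12(L\zeta,\zeta). \tag{5.2}$$

For $n\le4$, the Fourier transform of $q^n$ is supported in $(-1,1)$. A periodic coefficient of $q^n$ may therefore be replaced by its mean under the integral. Thus, for $n=3,4$,

$$\int\mathcal H_n\,dy=\frac{W^{(n)}(0)}{n!}\int q^n\,dy+\mathcal O\Bigl(\int|w|\,(|q|+|w|)^{n-1}dy\Bigr). \tag{5.3}$$

**Lemma 5.1.** $-(L\zeta,\zeta)\ge c\|w\|_2^2$.

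**Proof.** By Theorem 1.1, $-L_\ell\ge c\ell^4P_\ell+c(1-P_\ell)$ for $|\ell|\le3\ell_0$, and $-L_\ell\ge c$ for $|\ell|\ge\ell_0$. Parseval's identity gives $-(L\zeta,\zeta)\ge c(\|\gamma''\|_2^2+\|Q\zeta\|_2^2)$.

The operator $Q$ is a self-adjoint contraction commuting with $L\le0$. Therefore

$$\|Q\zeta\|_{H^2}^2\le C\bigl(\|Q\zeta\|_2^2-(LQ\zeta,Q\zeta)\bigr)\le-C(L\zeta,\zeta).$$

The claim now follows from (2.5). ∎

**Proposition 5.2.** *If $\eta_0$ is small, $u=\mathcal T(\zeta)$ with $\zeta$ admissible, and $\mathcal E<0$, then*

$$3|\mathcal E|\le(1+C\eta_0)\,\|F(u)\|_2\,\|\zeta\|_2 .$$

**Proof.** Let $H(s)=\mathcal E(\mathcal T(s\zeta)-U)=\int\mathcal H(y,sq,sw)\,dy$. In $H'(1)-3H(1)$ the cubic terms cancel. By (5.2),

$$H'(1)-3H(1)=\tfrac12(L\zeta,\zeta)+\int\mathcal H_4\,dy+\mathcal O\Bigl(\int(|q|+|w|)^5dy\Bigr).$$

Since $|q|+|w|\le C\eta_0$, we have

$$|w|(|q|+|w|)^3+(|q|+|w|)^5\le C\eta_0\,(q^4+|w|^2).$$

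Lemma 5.1, (5.1) and (5.3) then give

$$H'(1)-3H(1)\le-(c-C\eta_0)\int(|w|^2+q^4)\,dy\le0 .$$

Thus $|H'(1)|\ge3|\mathcal E|$ when $\mathcal E<0$. On the other hand, the $L^2$ gradient of $\mathcal E$ is $-F(u)$. So $H'(1)=-(F(u),Z)$, where $Z\circ X=(1+\mathcal B\Pi)\zeta$ by (2.7). Since $\|Z\|_2\le(1+C\eta_0)\|\zeta\|_2$, the proposition follows. ∎

## 6. Completion of the proof of the Instability Theorem

We first check that the phase variables remain valid while $d(u)$ is small, however large the phase becomes.

**Lemma 6.1.** *Let $\eta$ be small and $\zeta$ admissible. If $\|q\|_\infty+\|z\|_\infty\le\eta$ and $d(\mathcal T(\zeta))<\eta^2$, then $\|q\|_\infty+\|z\|_\infty\le C\eta^2$.*

**Proof.** Choose $\theta$ with $\|\theta'\|_\infty+\|u-U(\cdot+\theta)\|_\infty<\eta^2$. Put $\vartheta=\theta\circ X$ and $\psi=\vartheta-\gamma$. Then $|\vartheta'|\le2\eta^2$ and $|\psi'|\le C\eta$. By (2.4),

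$$U(y+\psi)=U(y)+qU_1+z+\mathcal O(\eta^2). \tag{6.1}$$

Freezing $\psi$ over one period shows that $\|U(\cdot+\psi(y_0))-U\|_\infty\le C\eta$ for every $y_0$. The first Fourier coefficient of $U$ is non-zero, so $\psi(y_0)$ lies within $C\eta$ of $2\pi\mathbb Z$. By continuity the nearest multiple of $2\pi$ does not depend on $y_0$, and we subtract it from $\theta$.

Now $|\psi|\le C\eta$, and (6.1) gives $\psi U'=qU_1+z+\mathcal O(\eta^2)$. This says that $\zeta=\vartheta U'+\mathcal O(\eta^2)$.

We have $\Pi U'=1$, and the kernel of $\Pi$ decays rapidly together with its derivatives. Hence $\Pi(\vartheta U')-\vartheta$ and $\partial\Pi(\vartheta U')$ are both $\mathcal O(\|\vartheta'\|_\infty)$. It follows that $\gamma-\vartheta$ and $q$ are $\mathcal O(\eta^2)$. So is $z=\zeta-\gamma U'-qU_1$. ∎

**Proof of Theorem 1.3(i).** Take $\eta$ small and $\delta_0=\eta^2$. Take $\delta_1<\delta_0$ so small that Lemma 2.2 gives an admissible $\zeta(1)$ with $\|q\|_\infty+\|z\|_\infty<\eta$.

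Suppose that $d(u(t))<\delta_0$ on $[1,T]$. Then $u$ is bounded, and so are its derivatives on $[1,T]$, by constants independent of $T$ and $\eta$. By (2.4) the same holds for the derivatives of $z$. As long as $\|q\|_\infty+\|z\|_\infty\le\eta$, interpolation gives

$$\|q\|_\infty+\|z\|_{W^{2,\infty}}\le C\eta^{1/2}<\eta_0/2 .$$

Lemma 6.1 then improves the bound $\eta$ to $\eta/2$. By Lemma 2.2 and continuity, $\zeta$ exists and is admissible on all of $[1,T]$.

By (2.7), $\|\partial_t\zeta\|_2\le k\|\partial_tu\|_2$ with $k=1+C\eta_0$. We may use the same $k$ in Proposition 5.2, and we may assume that $3/k^2\ge5/2$. Define

$$A(t)=-\mathcal E(v(t)),\qquad s(t)=\|\zeta(1)\|_2+k\int_1^t\|\partial_tu\|_2\,dt' .$$

Then $A'=\|\partial_tu\|_2^2$, so $A\ge|\mathcal E(v_0)|>0$. Also $\|\zeta\|_2\le s$, so Proposition 5.2 gives $\|\partial_tu\|_2\ge3A/(ks)$. Consequently

$$s'\ge\frac{3A}{s},\qquad A'=\frac{s'}{k}\,\|\partial_tu\|_2\ge\frac52\,\frac{A}{s}\,s' .$$

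The second inequality integrates to $A\ge A(1)\,(s/s(1))^{5/2}$. The first then yields

$$(s^{-1/2})'\le-\tfrac32A(1)\,s(1)^{-5/2}.$$

Since $s^{-1/2}$ remains positive,

$$T-1\le\tfrac23\,s(1)^2/A(1)\le C\|v_0\|_2^2/|\mathcal E(v_0)| .$$

The solution cannot cease to exist while $d(u)<\delta_0$. So $d$ reaches $\delta_0$ within the stated time.

Finally, suppose that $\|v(t)\|_\infty\le\delta_1$ for all $t\ge t_0$. The energy of $v(t_0)$ is still negative, so what we have proved applies to $v(t_0)$. This contradicts $d(u)\le\|v\|_\infty<\delta_0$. ∎

**Proof of Theorem 1.3(ii).** If $h_0$ is small, then $\omega$ is close to $\omega_\pm$, and $|W'''(0)|\ge c$ by (5.1). Choose a real Schwartz function $f$ with $\hat f$ supported in $[-1,1]$ and $W'''(0)\int f'^3<0$. To find one, approximate any Schwartz function having this sign by one with compactly supported Fourier transform, and dilate.

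For $h\le\ell_0$ and a constant $K$ to be chosen, let

$$\gamma(y)=Kh\,f(hy),\qquad\zeta=S\gamma,\qquad v_0=\mathcal T(\zeta)-U .$$

Then $\Pi\zeta=\gamma$ and $Q\zeta=0$. By (2.5), $\|w\|_r\le C\|q'\|_r$, so $\zeta$ is admissible for small $h$. Since $D\le h^2$,

$$-(L\zeta,\zeta)\le C\bigl(D\|\gamma'\|_2^2+\|\gamma''\|_2^2\bigr)\le CK^2h^5 .$$

Next, $\int q^3=K^3h^5\int f'^3$. The error in (5.3) for $n=3$, and all terms of degree at least four, are $\mathcal O_K(h^6)$. Hence

$$\mathcal E(v_0)\le(CK^2-cK^3)\,h^5+C_Kh^6 .$$

We fix $K$ large and then $h_0$ small, so that $\mathcal E(v_0)\le-h^5$. The bounds on $v_0$ follow from (2.6), and they give $\|v_0\|_\infty\le\delta_1$ after decreasing $h_0$. ∎

## Appendix A. The rolls and their spectrum

We prove Theorem 1.1 and Eq. (5.1). Insert $U=\epsilon(a\cos x+\epsilon^2g)$ in (1.1), with $g$ even and orthogonal to $\cos x$. This gives

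$$(1-\kappa^2)\,a\cos x+\bigl(\epsilon^2-(1+\omega^2\partial^2)^2\bigr)g=(a\cos x+\epsilon^2g)^3 .$$

At $\epsilon=0$ there is a non-degenerate solution with $a^2=\frac43(1-\kappa^2)$. It continues analytically in $(\epsilon,\kappa)$.

From $\langle UF(U)\rangle=0$ we get

$$E=-\tfrac14\langle U^4\rangle=-\tfrac16\epsilon^4\bigl((1-\kappa^2)^2+\mathcal O(\epsilon)\bigr),$$

where the error is analytic in $\kappa$. Along $\omega/(1-q)$ we have $d\kappa/dq=2\omega^2/\epsilon$ at $q=0$, and the higher derivatives are also $\mathcal O(1/\epsilon)$. Therefore

$$W'''(0)=-32\epsilon\kappa+\mathcal O(\epsilon^2),\qquad W^{(4)}(0)=-64+\mathcal O(\epsilon).$$

This gives (5.1), once the end points are located.

The symbol $(1-\omega^2(n+\ell)^2)^2$ is at least $\frac14$ for $n\neq\pm1$. For $n=\pm1$ and $|\ell|\ge3\epsilon$ it is at least $4\epsilon^2$. So $L_\ell<0$ for $|\ell|\ge3\epsilon$.

Now let $\ell=\epsilon s$ with $|s|\le3$, and let $|\tau|\le1$. The operator $\epsilon^2\tau-L_\ell$ is positive definite on the orthogonal complement of $e^{\pm ix}$. Its Schur complement on the span of $e^{\pm ix}$ is $\epsilon^2\mathsf M$, where $\mathsf M$ is Hermitian and analytic in $(s,\tau,\kappa,\epsilon)$. At $\epsilon=0$,

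$$\mathsf M=\tau+\begin{pmatrix}4s^2+4\kappa s+1-\kappa^2&1-\kappa^2\\1-\kappa^2&4s^2-4\kappa s+1-\kappa^2\end{pmatrix}.$$

Set $\tau=0$. The trace of $\mathsf M$ is positive for small $\epsilon$. The determinant is even in $s$, by complex conjugation, and it vanishes at $s=0$ because $L_0U'=0$. Thus

$$\det\mathsf M=8s^2m(s,\kappa,\epsilon),\qquad m=2s^2+1-3\kappa^2+\mathcal O(\epsilon),$$

with $m$ analytic and even in $s$. In particular $m(s,\kappa,\epsilon)\ge m(0,\kappa,\epsilon)+s^2$.

The function $m(0,\cdot,\epsilon)$ has two simple zeros $\kappa_\pm=\pm1/\sqrt3+\mathcal O(\epsilon)$ and is positive between them. These zeros define $I$. For $\omega\in I$ we conclude that $L_\ell<0$ for $\ell\neq0$, and that $L_0\le0$ has a one-dimensional kernel.

At $s=\tau=0$ we have $\partial_\tau\det\mathsf M=2(1-\kappa^2)+\mathcal O(\epsilon)>0$. Solving $\det\mathsf M=0$ for $\tau$ near $s=0$ gives

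$$\lambda(\ell)=-\ell^2\,m(\ell/\epsilon,\kappa,\epsilon)\,J(\ell,\kappa),$$

with $J$ positive, analytic and even in $\ell$. The assertions about $\lambda$, $D$ and $\nu$ follow. The spectral gaps are uniform because $I$ is compact.

## Appendix B. Bounds on the linear operators

**Proof of (2.2).** Let $\chi_1$ be a smooth cutoff, equal to $1$ on $[-2\ell_0,2\ell_0]$ and supported in $[-3\ell_0,3\ell_0]$. On band-limited functions, $\partial^je^{t\Lambda}$ is convolution with the inverse Fourier transform of $(i\ell)^j\chi_1e^{t\lambda}$. For $t\le1$ the claim is immediate.

For $t\ge1$ put $\ell=\xi/\rho$. The numbers $Dt/\rho^2$ and $t/\rho^4$ are at most $1$, and the larger of them is at least $c$. Hence $t\lambda\le C-c\xi^2$, and the first two $\xi$-derivatives of $t\lambda$ are bounded by $C(1+|\xi|^3)$. Two integrations by parts bound the kernel by

$$C\rho^{-1-j}(1+|x|/\rho)^{-2}.$$

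Young's inequality gives (2.2). ∎

**Proof of (2.3).** For bounded times this is maximal regularity in the Besov spaces $B^{1/2}_{r,\infty}$ and $B^{9/2}_{r,\infty}$, whose norms are $|\cdot|_r$ and $|\cdot|_{4,r}$ (compare [Lu]). Indeed, for $t\le3$ the semigroup generated by $-(1+\omega^2\partial^2)^2$ has $L^r$ norm at most $C\exp(-c\,2^{4n}t)$ on the $n$-th Littlewood–Paley block. Integration in time therefore gains four derivatives. Multiplication by $\epsilon^2-3U^2$ and the operator $Q$ are bounded on both spaces, so Gronwall's inequality gives (2.3) for $t\le3$.

For large times, consider the fibers $e^{tL_\ell}(1-\chi P_\ell)$ of $e^{tL}Q$. For $|\ell|\le3\ell_0$ they equal $e^{tL_\ell}(1-P_\ell)+(1-\chi)e^{t\lambda}P_\ell$. By Theorem 1.1 and the contour integral for the semigroup, the fibers and their first two $\ell$-derivatives are $\mathcal O(e^{-2\sigma t})$ for $t\ge1$ and some $\sigma>0$. Thus $e^{tL}Q$ has norm $\mathcal O(e^{-2\sigma t})$ on $L^2((1+|x-x_0|)^4dx)$, uniformly in $x_0$.

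Write $e^{tL}Q=e^L(e^{(t-2)L}Q)e^L$. The kernel of $e^L$ and its derivatives decay exponentially off the diagonal. For $t\ge3$, the kernel of $e^{tL}Q$ and its first five $x$-derivatives are therefore bounded by $Ce^{-2\sigma t}(1+|x-y|)^{-2}$. Hence

$$\|e^{tL}Qf\|_{W^{5,r}}\le Ce^{-2\sigma t}\|f\|_r .$$

Splitting the integral in (2.3) at $s=t-3$ completes the proof. ∎

Since $e^{tL}=Se^{t\Lambda}\Pi+e^{tL}Q$, these estimates also show that $e^{tL}$ is bounded on every $L^r$, uniformly in $t$.

## Appendix C. The coefficient of the marginal term

Translation invariance gives $F(u)\,u'=\partial_x\Sigma[u]$, where

$$\Sigma[u]=-\omega^4\bigl(u'u'''-\tfrac12u''^2\bigr)-\omega^2u'^2+\tfrac12(\epsilon^2-1)u^2-\tfrac14u^4 .$$

On the roll $U_\omega$ this is a constant $\Sigma_*(\omega)$.

Apply the identity locally to (2.4), with $\gamma$ a quadratic polynomial and $z=q'U_2$, so that $w=q'w^0$. To first order in $q'$,

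$$\mathcal F=q'f(y,q),\qquad\Sigma[u]\circ X=\Sigma_*\bigl(\omega/(1-q)\bigr)+q'\,\Sigma_1(y,q),$$

with $f$ and $\Sigma_1$ periodic in $y$. By definition $f_q(\cdot,0)=G$. The second order of the eigenvalue equation for $\varphi_\ell$ says that $f(\cdot,0)=DU'$.

Compare the terms linear in $q'$ in $\partial_y(\Sigma[u]\circ X)=\mathcal F\,\partial_y(u\circ X)$, and average over $y$. This gives

$$\partial_q\,\Sigma_*\bigl(\omega/(1-q)\bigr)=\langle f(\cdot,q)\,\mathcal U_y(\cdot,q)\rangle .$$

At $q=0$ we obtain $\omega\Sigma_*'=ND$ for all $\omega\in I$. At a zero of $D$, one more derivative in $q$ gives

$$\langle GU'\rangle=\omega^2\Sigma_*''=\omega ND' .$$

By (2.9), $b(0)=\frac12\omega D'(\omega)$.
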